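\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\X}{\mathfrak X}
\newcommand{\T}{\mathbf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
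\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}
\title{On finite $\Lambda$-submodules for the plus and the minus Selmer groups over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be any prime number and $E$ an elliptic curve over a number field, with potentially supersingular reduction at some prime above $p$. We show that the Pontryagin dual of a signed Selmer group of $E$ over the cyclotomic $\Zp$-extension has no nontrivial finite $\Lambda$-submodule as soon as its rank is the least that the local conditions allow. This holds if it is $\Lambda$-torsion and, for the plus and the minus groups, if the Selmer coranks are bounded in the tower. Nothing is assumed on ramification, on $a_p$, on the field of definition or on the $p$-torsion of $E$. This removes all the local restrictions in a theorem of Kitajima and Otsuki. We also give a necessary and sufficient condition valid in every rank, and construct non-cyclotomic $\Zp$-extensions over which the finite submodules are arbitrarily large.
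\end{abstract}

\section{Introduction}

Let $p$ be a prime number, $F$ a number field and $E$ an elliptic curve over $F$. Let $F_\infty/F$ be a $\Zp$-extension with layers $F_n$, and put $\Lambda=\Zp[[\Gal(F_\infty/F)]]$.

Suppose first that $F_\infty/F$ is cyclotomic. Finite $\Lambda$-submodules of the dual of the usual Selmer group were studied by Greenberg \cite{Gre99}, Hachimori and Matsuno \cite{HM}, and Matsuno \cite{Mat}. At supersingular primes one works with the plus and the minus Selmer groups of S. Kobayashi \cite{Kob}. Extending a result of B.D. Kim \cite{Kim}, T. Kitajima and R. Otsuki proved the following theorem about them.

\begin{thm}[\cite{KO} Main Theorem 1.3]\label{KO}
Let $p$ be odd, $F'\subset F''$ number fields, $F=F''(\mu_p)$, and $F_\infty/F$ cyclotomic. Let $E$ be defined over $F'$, and suppose that
\begin{itemize}
\item[\rm(i)] $E$ has good reduction at all primes above $p$,
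\item[\rm(ii)] at least one of these primes is supersingular,
\item[\rm(iii)] each supersingular prime $w\mid p$ of $F'$ is unramified in $F''$,
\item[\rm(iv)] $F'_w=\Qp$ for each such $w$,
\item[\rm(v)] $a_w=0$ for each such $w$,
\item[\rm(vi)] the two modules $\Sel^\pm(F_\infty,E[p^\infty])^\vee$ are $\Lambda$-torsion.
\end{itemize}
Then neither module has a nontrivial finite $\Lambda$-submodule.
\end{thm}

The study of these groups was continued by Lei and Sujatha \cite{LS}, Lei and Lim \cite{LL} and Lim \cite{Lim}. Mixed signs and multiplicative primes appear there, but (iii)--(v) are kept. Forr\'as and M\"uller \cite{FM} keep (iv) and (v), and allow weak ramification with ramification index not divisible by $p^2-1$. Shii \cite{Shii} treats the anticyclotomic extension at an inert prime. In all these settings $E$ has no point of order $p$ over the supersingular completions.

Two difficulties arise over a general field. The curve may have $p$-torsion, and then the local Iwasawa cohomology is no longer free. Also, the signed local conditions may be so large that (vi) fails for local reasons (Remark \ref{large}). In this paper we deal with both.

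Choose for each prime $v\mid p$ of $F$ a symbol $s_v\in\{+,-,\circ\}$, where $\circ$ stands for the usual Kummer condition. Let $L_v$ be the resulting local condition over $F_\infty$, let $\X^s$ be the Pontryagin dual of the resulting Selmer group, and let $\X^s_\fin$ be its maximal finite $\Lambda$-submodule (see Section 2). We write $\X^\pm$ when $s_v=\pm$ at the potentially supersingular primes and $s_v=\circ$ at the others. Put
\[
r^s=\sum_{v\mid p}\corank_\Lambda L_v-[F:\Q].
\]

\begin{mainthm}[Theorem \ref{main}]\label{mainintro}
Let $p$, $F$, $E$ and $s$ be arbitrary. Assume one of the following:
\begin{itemize}
\item[\rm(A)] $F_\infty/F$ is cyclotomic, and $E$ has potentially supersingular reduction at some prime above $p$;
\item[\rm(B)] $F_\infty/F$ is any $\Zp$-extension, and $E(F)[p]=0$.
\end{itemize}
Then $\rank_\Lambda\X^s\geq r^s\geq0$, and $\X^s_\fin[p]$ can be generated by $\rank_\Lambda\X^s-r^s$ elements. In particular, $\X^s$ has no nontrivial finite $\Lambda$-submodule if its rank is $r^s$. This is so in each of the following cases:
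\begin{itemize}
\item[\rm(1)] $\X^s$ is $\Lambda$-torsion;
\item[\rm(2)] there is a sign $\epsilon$ such that $s_v\in\{\epsilon,\circ\}$ for all $v$, and
\[
\corank_{\Zp}\Sel(F_n,E[p^\infty])=\corank_{\Zp}\Sel(F_{n-1},E[p^\infty])
\]
for infinitely many $n$ with $(-1)^n=\epsilon$.
\end{itemize}
\end{mainthm}

Case (1) removes (i), (iii), (iv), (v) and the condition $p\neq2$ from Theorem \ref{KO}, and needs (vi) only for the sign at hand. Case (2) holds whenever the Selmer coranks are bounded, as they are expected to be in every cyclotomic tower. For $E/\Q$ and abelian $F$ they are bounded by theorems of Kato \cite[\S14]{Kato} and Rohrlich \cite{Roh}. Hence we obtain the following.

\begin{cor}
Let $E/\Q$ have potentially supersingular reduction at $p$, let $F/\Q$ be abelian, and let $F_\infty/F$ be cyclotomic. Then $\X^+$ and $\X^-$ have no nontrivial finite $\Lambda$-submodule.
\end{cor}

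For good reduction with $p$ odd and $a_p=0$, compare \cite[Remark 1.4]{KO}. The main step in case (A) is the following local statement. In the setting of Theorem \ref{KO} it is contained in \cite[Proposition 1.6]{KO}.

\begin{prop}[Corollary \ref{free}]\label{freeintro}
Let $k/\Qp$ be any finite extension, $k_\infty$ its cyclotomic $\Zp$-extension, and $E/k$ an elliptic curve with potentially supersingular reduction. Then the cokernel of the Kummer map
\[
E^\pm(k_\infty)\otimes\Qp/\Zp\longrightarrow H^1(k_\infty,E[p^\infty])
\]
is cofree over $\Zp[[\Gal(k_\infty/k)]]$.
\end{prop}

The local points supplied by Honda theory are not available here. We use $(\varphi,\Gamma)$-modules instead, and reduce the proposition to a functional equation $\varphi(f)=\psi(af)$. We show that its solutions extend over the whole open unit disc.

The global step needs no hypothesis on the rank. In Section 2 we define a module $S$ of norm-compatible global classes and its analogue $\overline S$ for $E[p]$.

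\begin{thm}[Theorem \ref{criterion}]\label{critintro}
Assume {\rm(A)} or {\rm(B)}. Then $S$ is $\Lambda$-free, $S/pS\subset\overline S$, and $\X^s_\fin[p]$ is isomorphic to the $\Lambda/p$-torsion submodule of $\overline S/(S/pS)$. Moreover $\X^s_\fin=0$ if and only if $S/pS$ is a direct summand of $\overline S$.
\end{thm}

\begin{rem}
(1) Greenberg \cite[Proposition 4.1.1]{Gre16} gave a general criterion for Selmer groups of the least possible corank. It requires a condition on the residual representation, as in (B), or the coreflexivity of one local quotient. So in rank $r^s$ case (B) is essentially his, and what is new in case (A) is Proposition \ref{freeintro}.

(2) The link between universal norms and finite submodules in positive rank goes back to Bertolini \cite{Bert}. Hatley, Lei and Vigni \cite{HLV} adapted his method to anticyclotomic signed Selmer groups of corank one, and excluded finite submodules under additional hypotheses.
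\end{rem}

One would most like to have $\X^s_\fin=0$ with no condition on the rank. For general $\Zp$-extensions this is false, even when (i)--(v) hold.

\begin{thm}[Theorem \ref{counter}]\label{counterintro}
Let $E/\Q$ have good reduction at an odd prime $p$ with $a_p=0$, and let $a\geq0$. There are a number field $F$ in which $p$ splits completely, and a $\Zp$-extension $F_\infty/F$ ramified at all primes above $p$, such that $\X^+_\fin$ and $\X^-_\fin$ both have order greater than $p^a$.
\end{thm}

For the cyclotomic extension we do not prove the statement without a rank condition. By the Main Theorem, for $\X^\pm$ it follows from the conjectural boundedness of the Selmer coranks. In the other direction, over many fields the torsion hypothesis is necessary for the conclusion.

\begin{thm}[Theorem \ref{necessary}]\label{necintro}
Let $E$ and $p$ be as in Theorem \ref{counterintro}, let $N_E$ be the conductor of $E$, and consider cyclotomic $\Zp$-extensions. Fix a sign. Let $K$ be a number field in which $p$ is unramified and over which $\X^\pm$ is $\Lambda$-torsion. Then there is a finite set $P$ of primes of $K$, prime to $N_Ep$ and of norm $1$ modulo $p$, with the following property. Let $F/K$ be cyclic of degree $p$, split at the primes dividing $N_Ep$ and ramified at all primes of $P$. Then, over $F$, the module $\X^\pm$ has no nontrivial finite $\Lambda$-submodule if and only if it is $\Lambda$-torsion.
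\end{thm}

The paper is organized as follows. Section 2 contains the definitions. Section 3 is local: we solve the functional equation in Subsection 3.1, decompose the $(\varphi,\Gamma)$-module of $E$ in Subsection 3.2, and prove Proposition \ref{freeintro} in Subsection 3.3. In Section 4 we prove Theorem \ref{critintro} and the Main Theorem. In Section 5 we prove Theorems \ref{necintro} and \ref{counterintro}.

\section{The signed Selmer groups}

Let $\Gamma=\Gal(F_\infty/F)$, with topological generator $\gamma=1+X$, so that $\Lambda=\Zp[[X]]$. Put
\[
\Omega=\Lambda/p\Lambda,\qquad \sigma_n=\gamma^{p^{n-1}},\qquad \Phi_n=1+\sigma_n+\dots+\sigma_n^{p-1}\quad(n\geq1).
\]
Pontryagin duals $M^\vee$ carry the contragredient action. For a place $v$ of $F$ put $F_{n,v}=F_n\otimes_FF_v$. Points and cohomology over $F_{n,v}$ are direct sums over the places above $v$, and those over $F_{\infty,v}$ are their direct limits.

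\begin{defn}\label{def}
For $v\mid p$ put $E^\circ(F_{n,v})=E(F_{n,v})$. Let $E^+(F_{n,v})$ (resp. $E^-(F_{n,v})$) be the group of $P\in E(F_{n,v})$ such that
\[
\Tr_{n/m+1}P\in E(F_{m,v})\quad\text{for all even (resp. odd) } m \text{ with } 0\leq m<n.
\]
Given $s=(s_v)_{v\mid p}$, let $L_v\subset H^1(F_{\infty,v},E[p^\infty])$ be the Kummer image of $\varinjlim E^{s_v}(F_{n,v})\otimes\Qp/\Zp$. Put $L_v=0$ for $v\nmid p$. Let $\Sigma$ be a finite set of places containing the infinite places, those above $p$ and those of bad reduction. We define
\[
\Sel^s(F_\infty,E[p^\infty])=\Ker\Bigl(H^1(G_\Sigma(F_\infty),E[p^\infty])\to\bigoplus_{v\in\Sigma}\frac{H^1(F_{\infty,v},E[p^\infty])}{L_v}\Bigr)
\]
and $\X^s=\Sel^s(F_\infty,E[p^\infty])^\vee$. Here $G_\Sigma(\cdot)$ is the Galois group of the maximal extension unramified outside $\Sigma$.
\end{defn}

As usual, this Selmer group is the direct limit of the signed Selmer groups over the $F_n$. The groups $E^{s_v}(F_{n,v})$ are $\Gamma$-stable, increase with $n$, and satisfy
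\begin{equation}\label{new}
(\sigma_n-1)E(F_{n,v})\subset E^{s_v}(F_{n,v})\qquad\text{if } s_v\in\{(-1)^n,\circ\}.
\end{equation}
Sections 3 and 4 use only these properties. They therefore also apply to the groups of \cite{Kob} and \cite{KO}, where the minus group is subject to one more condition, indexed by $m=-1$.

Let $T=T_pE$ and $V=T\otimes\Qp$. Let $\T=T\otimes\Lambda$ be the usual deformation of $T$, so that $H^1(F_v,\T)=\varprojlim H^1(F_{n,v},T)$, and likewise for $G_\Sigma=G_\Sigma(F)$. Let $N_v\subset H^1(F_v,\T)$ be the annihilator of $L_v$ under local duality. Since $L_v$ is divisible,
\begin{equation}\label{sat}
H^1(F_v,\T)/N_v=L_v^\vee\quad\text{has no $p$-torsion.}
\end{equation}
Let $\overline N_v$ be the image of $N_v$ in $H^1(F_v,\T/p)$, and $\Sigma_f$ the set of finite places in $\Sigma$.

\begin{defn}
We put
\begin{align*}
S&=\{z\in H^1(G_\Sigma,\T)\mid z_v\in N_v\text{ for all }v\in\Sigma_f\},\\
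\overline S&=\{z\in H^1(G_\Sigma,\T/p)\mid z_v\in\overline N_v\text{ for all }v\in\Sigma_f\}.
\end{align*}
\end{defn}

Note that $H^0(F,\T/p)=\varprojlim E(F_n)[p]=0$, the limit being taken under the trace maps. In the same way $H^0(F_v,\T/p)=0$ if $v$ is finitely decomposed in $F_\infty$.

\section{The $(\varphi,\Gamma)$-modules and the norm subgroups}

In this section $k$ is a finite extension of $\Qp$, $k_\infty$ is its cyclotomic $\Zp$-extension, and $\Gamma=\Gal(k_\infty/k)$. We write $H^1_\Iw(k,M)=\varprojlim H^1(k_n,M)$.

In Subsections 3.1 and 3.2 we assume that $k/\Qp$ is Galois, that $\mu_{2p}\subset k$, that $k_\infty/k$ is totally ramified, and that $E/k$ has good supersingular reduction. There we number the layers so that $k_n=k(\mu_{p^n})$ for large $n$. Let $k^0$ be the maximal unramified subfield of $k$.

\subsection{A functional equation}

We use the rings of \cite{CC98} and \cite{CC99}. The ring $\mathbf A_k$ is a complete discrete valuation ring with uniformizer $p$. Its residue field is a finite separable extension of $\mathbb F_p((\pi))$, and $\mathbf B_k=\mathbf A_k[1/p]$. Let $\cE_k=\mathbf B_k^\dagger$ be the overconvergent subfield, and $\cE=\cE_{\Qp}$. The extension $\cE_k/\cE$ is finite Galois, and $\cE_k\otimes_\cE\mathbf B_{\Qp}=\mathbf B_k$. The Frobenius $\varphi$, with $\varphi(\pi)=(1+\pi)^p-1$, and its left inverse $\psi$ act on $\cE_k$. They commute with $\Gal(\cE_k/\cE)$, and $\psi(f\varphi(g))=\psi(f)g$.

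Let $\mathcal A_0$ be the open unit disc. For $n\geq1$ let $\mathcal A_n$ be the annulus $0<v_p(\pi)\leq1/(p^{n-1}(p-1))$. The ring $O_n$ of bounded analytic functions on $\mathcal A_n$ over $\Qp$ is a principal ideal domain. We have $O_0=\Zp[[\pi]][1/p]$ and $\cE=\bigcup O_n$.

The map $\pi\mapsto(1+\pi)^p-1$ is an \'etale surjection $\mathcal A_{n+1}\to\mathcal A_n$ for all $n\geq0$. For $n\geq1$ the annulus $\mathcal A_{n+1}$ is the full inverse image of $\mathcal A_n$, and therefore
\begin{equation}\label{psi}
\psi(O_{n+1})\subset O_n\qquad(n\geq1).
\end{equation}
Moreover, for $g\in\cE$,
\begin{equation}\label{phi}
\varphi(g)\in O_{n+1}\iff g\in O_n\qquad(n\geq0).
\end{equation}
For $n\geq1$ this follows from \eqref{psi}. Suppose that $\varphi(g)\in O_1$. Near the boundary, $\varphi(g)$ is invariant under $1+\pi\mapsto\zeta_p(1+\pi)$. The annulus $\mathcal A_1$ and its translate cover the disc and have connected intersection. Thus $\varphi(g)\in O_0$, and $g=\psi\varphi(g)\in O_0$.

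\begin{lemma}\label{key}
Let $a\in k^0[\pi]$ and $f\in\cE_k$ satisfy $\varphi(f)=\psi(af)$. Then $f\in W(\mathbb F)[[\pi]][1/p]$ for some finite field $\mathbb F$.
\end{lemma}

\begin{proof}
Write $\cE_k=\cE(\alpha)$ and put $B_m=O_m[\alpha]$. For large $m$ the ring $B_m$ is finite \'etale over $O_m$, hence integrally closed. For large $m$ it also contains $k^0$, is stable under $\Gal(\cE_k/\cE)$, and satisfies $\varphi(B_m)\subset B_{m+1}$.

Let $\mathcal L$ be the field generated by $\cE$, $k^0$ and $f$, and let $d=[\mathcal L:\cE]$. By Galois theory $\mathcal L$ is stable under $\varphi$. For $n\geq0$ put
\[
R_n=\{g\in\mathcal L\mid\varphi^j(g)\in B_{n+j}\text{ for all large }j\}.
\]
These rings increase with $n$, contain $k^0$, and have union $\mathcal L$. We have $g\in R_n$ if and only if $\varphi(g)\in R_{n+1}$. By \eqref{phi}, $R_n\cap\cE=O_n$, and so $\Tr_{\mathcal L/\cE}R_n\subset O_n$.

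\emph{Step 1. If $f\in R_n$, then $R_n$ is finite \'etale of degree $d$ over $O_n$.}
Indeed, $R_n$ then contains a basis of $\mathcal L/\cE$. The trace pairing with this basis embeds $R_n$ in $O_n^d$, so $R_n$ is free of rank $d$. It is integrally closed because the $B_m$ are.

Choose $j$ large, with $\varphi^j(R_n)\subset B_{n+j}$. Composing with $\Gal(\cE_k/\cE)$, we obtain $d$ distinct embeddings $R_n\to B_{n+j}$ which extend $\varphi^j:O_n\to B_{n+j}$. The map $\mathcal A_{n+j}\to\mathcal A_n$ is an \'etale surjection. So every maximal ideal $\mathfrak q$ of $O_n$ lies under a maximal ideal of $B_{n+j}$ at which $\varphi^j$ is unramified. Hence $\mathrm{Frac}(R_n)$ splits over an unramified extension of the completion of $\mathrm{Frac}(O_n)$ at $\mathfrak q$. This proves the claim.

\emph{Step 2. If $f\in R_n$ and $n\geq1$, then $f\in R_{n-1}$.}
Let $(b_i)$ be an $O_n$-basis of $R_n$. By Step 1 the dual basis $(b_i^*)$ for the trace form lies in $R_n$. Then $(\varphi b_i)$ and $(\varphi b_i^*)$ are dual bases of $\mathcal L/\cE$. Hence
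\[
af=\sum c_i\varphi(b_i),\qquad c_i=\Tr_{\mathcal L/\cE}(af\varphi(b_i^*))\in O_{n+1}.
\]
By \eqref{psi} we get $\varphi(f)=\sum\psi(c_i)b_i\in R_n$, that is, $f\in R_{n-1}$.

\emph{Step 3.} It follows that $f\in R_0$ and that $R_0$ is finite \'etale over $O_0$. Let $R$ be the integral closure of $\Zp[[\pi]]$ in $R_0$. It is unramified at the height one primes other than $(p)$. It is also unramified at $(p)$, because $R_0\otimes_{O_0}\mathbf B_{\Qp}=\mathcal L\otimes_\cE\mathbf B_{\Qp}$ is a subfield of $\mathbf B_k$. By purity of the branch locus, the domain $R$ is finite \'etale over the complete local ring $\Zp[[\pi]]$. Therefore $R=W(\mathbb F)[[\pi]]$, and $f\in R[1/p]$.
\end{proof}

\subsection{The $(\varphi,\Gamma)$-module associated to $E$}

Let $D(\cdot)$ be Fontaine's equivalence from representations of $G_k$ to \'etale $(\varphi,\Gamma)$-modules. Let $D^\dagger=D^\dagger(V)$, let $\cR=\mathbf B^\dagger_{\mathrm{rig},k}$ be the Robba ring, and put $t=\log(1+\pi)$. We recall four facts.
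\begin{itemize}
\item[(F1)] For $M=T$ or $E[p]$ there is a functorial $\Gamma$-isomorphism $H^1_\Iw(k,M)\cong D(M)^{\psi=1}$, and $\gamma-1$ is bijective on $D(M)^{\psi=0}$ (\cite[Th\'eor\`eme II.1.3 and \S I.5]{CC99}).

\item[(F2)] The space $D^\dagger$ has dimension $2$ over $\cE_k$, spans $D(V)$, and contains $D(T)^{\psi=1}$ (\cite{CC98}, \cite[\S III.3]{CC99}).

\item[(F3)] The Galois-equivariant maps $\iota_n=\varphi^{-n}$ are defined on any given element of $\cR$ or $D^\dagger$ for all large $n$. They take values in $\mathbf B_\dR^+$ and $\mathbf B_\dR^+\otimes V\subset\mathbf B^+_\dR\otimes_kD_\dR(V)$ respectively, and $\iota_n\varphi=\iota_{n-1}$. For $y\in D^\dagger$ let $\partial_n(y)$ be the image of $\iota_n(y)$ in $\mathbb C_p\otimes_kD_\dR(V)$. For $x=(x_n)\in H^1_\Iw(k,T)$ and large $n$ we have $\partial_n(x)=p^n\exp^*(x_n)$ (\cite[Th\'eor\`eme IV.2.1]{CC99}).

\item[(F4)] We have $\cR[1/t]\otimes D^\dagger=\cR[1/t]\otimes_{k^0}D_\cris(V)$, compatibly with $\varphi$, $\Gamma$ and the $\iota_n$, and $D_\cris(V)$ is the space of $\Gamma$-invariants. An element $g\in\cR$ with $\iota_n(g)\in t\mathbf B^+_\dR$ for all large $n$ is divisible by $t$. Finally $\cR^\times=\cE_k^\times$ (\cite[\S\S3--4]{Ber02}).
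\end{itemize}
Write $\ord_n(g)$ for the $t$-adic valuation of $\iota_n(g)$. Since $\cE_k$ is a field, each nonzero $g\in\cE_k$ has $\ord_n(g)=0$ for large $n$. For $i\in\Z/2\Z$ put
\[
D_i=\{y\in D^\dagger\mid\partial_n(y)=0\text{ for all large }n\equiv i\bmod2\}.
\]
This is a $\Gamma$-stable $\cE_k$-subspace, and $\varphi(D_i)\subset D_{i+1}$. Vanishing conditions of this kind, imposed for all large $n$, were used by Berger \cite{Ber05} to compute universal norms.

\begin{lemma}\label{lines}
Suppose that $D_0$ or $D_1$ is nonzero. Then both are lines, $D^\dagger=D_0\oplus D_1$, and $\psi(D_i)\subset D_{i+1}$. Each $D_i$ has a basis $e$ such that $e=a\varphi^2(e)$, where $a\in\mathcal O_{k^0}[\pi]$ is congruent modulo $p$ to a unit times $\pi^{p^j(p-1)}$, with $j\in\{0,1\}$.
\end{lemma}

\begin{proof}
Both spaces are nonzero, since $\varphi$ is injective. We have $\bigwedge^2V=\Qp(1)$. So for any basis $y,y'$ of $D^\dagger$ and all large $n$,
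\begin{equation}\label{det}
\iota_n(y\wedge y')\ \text{ generates }\ t\,\mathbf B_\dR^+\otimes_k\textstyle\bigwedge^2D_\dR(V).
\end{equation}
If $y$ and $y'$ were both in $D_i$, this element would be divisible by $t^2$ for large $n\equiv i$. So each $D_i$ is a line. If $D_0=D_1$, this line would give a one-dimensional subrepresentation of $V$. That is impossible, since $D_\cris(V)$ is isoclinic of slope $-1/2$. Thus $D^\dagger=D_0\oplus D_1$. As $D_i$ is spanned by $\varphi(D_{i+1})$, we also get $\psi(D_i)\subset D_{i+1}$.

The two projections commute with $\Gamma$. By (F4) there is therefore an element $w\in D_\cris(V)$ which generates $\cR[1/t]\otimes D_1$, and $w,\varphi w$ is a basis of $D_\cris(V)$. Moreover $\varphi^2w=\lambda w$ with $\lambda\in k^0$ and $v_p(\lambda)=-1$.

Write a basis of $D_1$ as $gw$ with $g\in\cR[1/t]^\times$. For large $n$ we have $\ord_n(g)\geq0$, and $\ord_n(g)\geq1$ if $n$ is odd. Applying \eqref{det} to $gw$ and $\varphi(gw)$ gives $\ord_n(g)+\ord_{n-1}(g)=1$. So $\ord_n(g)$ is $1$ for large odd $n$ and $0$ for large even $n$.

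Put $q=\varphi(\pi)/\pi$, and consider the half logarithm $\ell=\prod_{m\geq0}\varphi^{2m}(q)/p$. It divides $t$ and has the same orders as $g$. By (F4) we get $g/\ell\in\cR^\times=\cE_k^\times$. Hence $e=\ell w$ is a basis of $D_1$. Since $\varphi^2(\ell)=p\ell/q$, it satisfies the assertion with $a=q/(p\lambda)$ and $j=0$. For $D_0$ take $\varphi(e)$, $\varphi(a)$ and $j=1$.
\end{proof}

\subsection{The plus and the minus local conditions}

Now let $k$ be any finite extension of $\Qp$, and let $E/k$ have potentially supersingular reduction. Here $\sigma_n$ denotes a generator of $\Gal(k_n/k_{n-1})$.

\begin{prop}\label{local}
Let $x=(x_n)\in H^1_\Iw(k,T)$. Suppose that $x_n$ is orthogonal to $(\sigma_n-1)E(k_n)$ for all large $n$ of one parity. If the image $\bar x$ of $x$ in $H^1_\Iw(k,E[p])$ is fixed by an open subgroup of $\Gamma$, then $\bar x=0$.
\end{prop}

\begin{proof}
Choose a finite Galois extension $k''/\Qp$ which contains $k(\mu_{2p})$ and over which $E$ has good reduction. Replace $k$ by a high layer $k_m$, and put $k'=k''k_m$. Then $\bar x$ is fixed by $\Gamma$, we have $k'\cap k_\infty=k$, and $k'$ satisfies the assumptions of Subsection 3.2. The restriction of $x$ to $k'$ satisfies the same orthogonality, by the projection formula. Restriction is injective on $H^1(k,\T/p)$, because $H^0(k',\T/p)=0$. So we may assume $k=k'$, and we use the notation of Subsection 3.2. Let $i$ be the parity in the hypothesis.

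For large $n\equiv i$, the class $(\sigma_n-1)x_n$ is orthogonal to $E(k_n)$. Hence $\exp^*(x_n)$ is fixed by $\sigma_n$, and its trace $\exp^*(x_{n-1})$ equals $p\exp^*(x_n)$. By (F3) this says $\partial_n(x)=\partial_{n-1}(x)=\partial_n(\varphi x)$. Thus
\[
y:=(1-\varphi)x\in D_i.
\]
The image of $y$ in $D(E[p])$ is killed by $\psi$ and by $\gamma-1$. So (F1) gives $y\in pD(T)$.

If $y=0$, then $x\in D(T)^{\varphi=1}=H^0(k_\infty,T)$. This group vanishes, since $E(k_\infty)[p^\infty]$ is finite by Imai's theorem \cite{Imai}.

Suppose $y\neq0$. By Lemma \ref{lines} we can write $x=x'+x''$ with $x'\in D_i$ and $x''\in D_{i+1}$. The relation $y\in D_i$ gives $x''=\varphi x'$, and $\psi x=x$ gives $x''=\psi x'$. Therefore
\[
x=x'+\varphi x',\qquad y=x'-\varphi^2x',\qquad\varphi x'=\psi x'.
\]
Take $e$ and $a$ as in Lemma \ref{lines} and write $x'=fe$, with $f\neq0$. Since $\psi(fe)=\psi(af)\varphi(e)$, we have $\varphi(f)=\psi(af)$. By Lemma \ref{key}, $f$ is a power of $p$ times a power series $f_0\in W(\mathbb F)[[\pi]]$ which is nonzero modulo $p$. Let $m\in\Z$ be the $\pi$-adic order of its reduction.

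Now $\varphi^2x'=ux'$, where $u=\varphi^2(f_0)/(af_0)\in\mathbf A_k^\times$. The reduction of $u$ has $\pi$-adic order
\[
(p^2-1)m-p^j(p-1).
\]
This is not zero, because $p+1$ does not divide $p^j$. Hence $1-u$ is a unit of $\mathbf A_k$, and $x'=(1-u)^{-1}y\in pD(T)$. It follows that $x\in pD(T)$, that is, $\bar x=0$.
\end{proof}

\begin{cor}\label{free}
The annihilator $N$ of $E^\pm(k_\infty)\otimes\Qp/\Zp$ in $H^1_\Iw(k,T)$ is a free $\Zp[[\Gamma]]$-module.
\end{cor}

\begin{proof}
The module $N$ has no $p$-torsion, since $H^0(k,\T/p)=0$. By \eqref{sat}, $N/pN$ embeds in $H^1_\Iw(k,E[p])$. By \eqref{new} and Proposition \ref{local}, it has no $X$-torsion. So $p,X$ is a regular sequence on the finitely generated module $N$, and $N$ is free.
\end{proof}

\begin{rem}\label{large}
Suppose that $N\neq0$, and enlarge $k$ so that it contains $\Q_{p^2}$. Let $c\in\Q_{p^2}$ act by $c$ on $D_0$ and by $\varphi(c)$ on $D_1$. This gives an action of $\Q_{p^2}$ on the representation $V$. So if the formal group of $E$ has no complex multiplication over any finite extension, then $N=0$. Such a prime makes $r^s$ positive (Lemma \ref{ranks}), and $\X^s$ is then not $\Lambda$-torsion. This is the reason for case (2) of the Main Theorem.
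\end{rem}

\section{Finite $\Lambda$-submodules}

We return to the notation of Section 2.

\subsection{The maximal finite submodule}

We shall use the following consequence of the structure theorem. If $M$ is a cofinitely generated $\Lambda$-module and $\corank_{\Zp}M[\Phi_n]\geq c\deg\Phi_n$ for infinitely many $n$, then $\corank_\Lambda M\geq c$.

\begin{lemma}\label{ranks}
We have $\corank_\Lambda L_v\geq[F_v:\Qp]$ for all $v\mid p$, so that $r^s\geq0$. Moreover
\[
\rank_\Lambda\X^s=r^s+\rank_\Lambda S.
\]
\end{lemma}

\begin{proof}
The group $(\sigma_n-1)(E(F_{n,v})\otimes\Qp/\Zp)$ is killed by $\Phi_n$. By the logarithm and the normal basis theorem, its corank is $[F_v:\Qp]\deg\Phi_n$. The restriction map $H^1(F_{n,v},E[p^\infty])\to H^1(F_{\infty,v},E[p^\infty])$ has finite kernel, because $E(F_{n,v})[p^\infty]$ is finite. The first assertion now follows from \eqref{new}.

For the second, use the Poitou--Tate sequence
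\[
0\to S\to H^1(G_\Sigma,\T)\to\bigoplus_{v\mid p}L_v^\vee\to\X^s\to H^2(G_\Sigma,\T)\to\bigoplus_{v\in\Sigma}H^2(F_v,\T).
\]
The last term is $\Lambda$-torsion. By the global Euler characteristic formula, the rank of $H^1(G_\Sigma,\T)$ exceeds that of $H^2(G_\Sigma,\T)$ by $[F:\Q]$.
\end{proof}

\begin{prop}\label{modp}
The map $S/pS\to\overline S$ is injective, and the $\Omega$-torsion submodule of its cokernel is isomorphic to $\X^s_\fin[p]$.
\end{prop}

\begin{proof}
We use a Selmer complex in the sense of Nekov\'a\v r \cite{Nek}. Let $C(\cdot,\T)$ denote continuous cochains. For $v\in\Sigma_f$ define a subcomplex $U_v\subset C(F_v,\T)$ as follows. In degree $0$ it consists of all cochains, in degree $1$ of the cocycles with class in $N_v$, and in higher degrees it is zero. Put
\[
C=\Cone\Bigl(C(G_\Sigma,\T)\to\bigoplus_{v\in\Sigma_f}C(F_v,\T)/U_v\Bigr)[-1].
\]
By \eqref{sat}, the terms of $C$ have no $p$-torsion. The definitions give $H^1(C)=S$ and $H^1(C/pC)=\overline S$. Hence there is an exact sequence
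\begin{equation}\label{bock}
0\longrightarrow S/pS\longrightarrow\overline S\longrightarrow H^2(C)[p]\longrightarrow0.
\end{equation}

Let $C_c$ be the complex of cochains with compact support,
\[
C_c=\Cone\Bigl(C(G_\Sigma,\T)\to\bigoplus_{v\in\Sigma_f}C(F_v,\T)\oplus\bigoplus_{v\ \mathrm{real}}\widehat C(F_v,\T)\Bigr)[-1],
\]
where $\widehat C$ denotes Tate cochains. Global duality identifies $H^2(C_c)$ with the dual of $H^1(G_\Sigma(F_\infty),E[p^\infty])$. Under this identification the maps $H^1(F_v,\T)\to H^2(C_c)$ are dual to the localization maps (\cite[\S\S5.4, 5.7]{Nek}). So $\X^s$ is the cokernel of $\bigoplus_{v\in\Sigma}N_v\to H^2(C_c)$. The long exact sequence of the surjection $C_c\to C$ now gives
\[
0\longrightarrow\X^s\longrightarrow H^2(C)\longrightarrow\bigoplus_{v\ \mathrm{real}}H^2(F_v,\T).
\]
Real places split completely in $F_\infty$. The last term is therefore zero for odd $p$ and $\Omega$-free for $p=2$. Thus $\X^s$ and $H^2(C)$ have the same maximal finite submodule. The $\Omega$-torsion of $H^2(C)[p]$ is then $\X^s_\fin[p]$, and \eqref{bock} completes the proof.
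\end{proof}

\begin{prop}\label{torsionfree}
Under {\rm(A)} or {\rm(B)}, the $\Omega$-module $\overline S$ is free.
\end{prop}

\begin{proof}
It suffices to show that an element $z\in\overline S$ with $Xz=0$ is zero. Such a $z$ is the coboundary of a point $P\in E(F)[p]$ for the sequence
\[
0\longrightarrow\T/p\overset{X}{\longrightarrow}\T/p\longrightarrow E[p]\longrightarrow0.
\]
This settles case (B).

In case (A), let $v\mid p$ be potentially supersingular, and lift $z_v$ to $x\in N_v$. The module $H^1(F_v,\T)$ is the direct sum of the Iwasawa cohomology groups at the finitely many primes of $F_\infty$ above $v$. By \eqref{new}, each component of $x$ satisfies the orthogonality hypothesis of Proposition \ref{local}. Its reduction is fixed by the decomposition group of $v$ in $\Gamma$. Hence $z_v=0$. So $P$ lifts to $H^0(F_v,\T/p)=0$, and $P=0$.
\end{proof}

\begin{thm}\label{criterion}
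Under {\rm(A)} or {\rm(B)}, the $\Lambda$-module $S$ is free, and $\X^s_\fin[p]$ is isomorphic to the $\Omega$-torsion submodule of $\overline S/(S/pS)$. We have $\X^s_\fin=0$ if and only if $S/pS$ is a direct summand of $\overline S$.
\end{thm}

\begin{proof}
Since $H^0(F,\T/p)=0$, the module $S$ has no $p$-torsion. By Propositions \ref{modp} and \ref{torsionfree}, $S/pS$ is $\Omega$-free. So $S$ is $\Lambda$-free. The remaining assertions follow from the same two propositions, because $\Omega$ is a discrete valuation ring.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Under {\rm(A)} or {\rm(B)}, the module $\X^s_\fin[p]$ can be generated by $\rank_\Lambda\X^s-r^s$ elements. In cases {\rm(1)} and {\rm(2)} of Main Theorem \ref{mainintro} we have $\rank_\Lambda\X^s=r^s$, and hence $\X^s_\fin=0$.
\end{thm}

\begin{proof}
By Lemma \ref{ranks} and Theorem \ref{criterion}, $S/pS$ is a submodule of rank $\rank_\Lambda\X^s-r^s$ of the free $\Omega$-module $\overline S$. The first assertion follows by elementary divisors.

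It remains to show that $S$ has rank zero in the two cases. In case (1) this is immediate from Lemma \ref{ranks}.

In case (2), let $z=(z_n)\in S$, and let $n$ be one of the integers in the hypothesis. By \eqref{new}, $(\sigma_n-1)z_n$ is orthogonal to $E(F_{n,v})$ for every $v\mid p$. So its image in $H^1(F_n,V)$ lies in the Bloch--Kato Selmer group $H^1_f(F_n,V)$. The dimension of this space is the corank of $\Sel(F_n,E[p^\infty])$, and its $\sigma_n$-invariant part is $H^1_f(F_{n-1},V)$. By hypothesis, then, $\sigma_n$ acts trivially on it. Since $\Phi_n$ kills $(\sigma_n-1)z_n$, this class is $\Zp$-torsion. Thus for some $m$ we have
\[
p^m(\sigma_n-1)z\in(\sigma_n-1)\Phi_nH^1(G_\Sigma,\T).
\]
Consequently, any $\Lambda$-linear map $H^1(G_\Sigma,\T)\to\Lambda$ sends $z$ to an element divisible by infinitely many $\Phi_n$, that is, to zero. So $z$ is $\Lambda$-torsion.
\end{proof}

\section{Nontrivial finite $\Lambda$-submodules}

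In this section $p$ is odd, and $E/\Q$ has good reduction at $p$ with $a_p=0$. Let $K$ be a number field in which $p$ is unramified, and $K_\infty/K$ a $\Zp$-extension. Let $\Sigma$ be the set of places dividing $N_Ep\infty$. Put $\T_j=\T/(p,X^j)$.

We consider cyclic extensions $F/K$ of degree $p$ in which all places of $\Sigma$ split, and which ramify at some other prime. Put $F_\infty=FK_\infty$. Then $\Gal(F_\infty/F)=\Gal(K_\infty/K)$, and the local conditions over $F$ are copies of those over $K$. We write $\X^\pm(F)$, $S^\pm(F)$ and so on to indicate the base field. Let $g$ generate $G=\Gal(F/K)$, and put $\Nm=1+g+\dots+g^{p-1}$.

\subsection{Cyclic extensions with prescribed ramification}

An inertia group above $p$ acts on $E[p]$ through a full nonsplit Cartan subgroup (\cite[Proposition 12]{Serre}). In particular $E(F)[p]=0$. The group $\Gal(K(E[p])/K)$ contains $-1$, and it either has order prime to $p$ or equals $\mathrm{GL}_2(\mathbb F_p)$ (\cite[Proposition 15]{Serre}). So it has no quotient of order $p$, and $K(E[p])\cap K_\infty=K$.

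\begin{lemma}\label{cheb}
Let $1\leq j\leq p^n$, and let $H$ be a finite subgroup of $H^1(K,\T_j)$. There is a nonempty finite set $P$ of primes of $K$ such that $H\to\bigoplus_{\lambda\in P}H^1(K_\lambda,\T_j)$ is injective. We may take these primes to have degree one, to avoid any given finite set, and to split completely in $K_n(E[p])$ but not in $K_{n+1}$.
\end{lemma}

\begin{proof}
Put $M=K_n(E[p])$. The group $G_M$ acts trivially on $\T_j$, and a central element of $\Gal(M/K)$ acts as $-1$. So $H^1(K,\T_j)$ embeds in $\Hom(G_M,\T_j)$. Let $0\neq c\in H$. A group is never the union of two proper subgroups, so some element of $G_M$ lies outside the kernel of $c$ and acts nontrivially on $K_{n+1}$. Apply the Chebotarev density theorem to this element, for each $c$.
\end{proof}

Such primes have norm $1$ modulo $p$, by the Weil pairing. Choose $b$ so that $X^b$ kills the $\Omega$-torsion of $H^1(K_v,\T/p)/\overline N_v$ for all $v\in\Sigma_f$ and both signs. Given $a\geq0$, fix a power $h=p^\nu>a+b$.

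\begin{prop}\label{cyclic}
Let $P_1$ and $P_2$ be disjoint finite sets of primes outside $\Sigma$, all ramified in $F/K$. Suppose that
\begin{equation}\label{P2}
H^1(G_{\Sigma\cup P_1}(K),\T_h)\longrightarrow\bigoplus_{\lambda\in P_2}H^1(K_\lambda,\T_h)\quad\text{is injective.}
\end{equation}
Assume one of the following:
\begin{itemize}
\item[\rm(a)] $K_\infty/K$ is cyclotomic and $S^\pm(K)=0$;
\item[\rm(b)] the map $H^1(G_\Sigma(K),\T_{4h})\to\bigoplus_{\lambda\in P_1}H^1(K_\lambda,\T_{4h})$ is injective, and no prime outside $P_1$ which ramifies in $F$ splits completely in $K_{\nu+1}$.
\end{itemize}
If $X^a$ kills $\X^\pm(F)_\fin[p]$, then $G$ acts trivially on $S^\pm(F)$.
\end{prop}

\begin{proof}
Write $S=S^\pm(F)$. It is $\Lambda$-free by Theorem \ref{criterion}. By Proposition \ref{modp} and the choice of $b$, the $\Omega$-torsion of $H^1(G_\Sigma(F),\T/p)/(S/pS)$ is killed by $X^{a+b}$, hence by $X^{h-1}$. It follows that, for $j\geq h$ and $z\in S$,
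\begin{equation}\label{AR}
z\mapsto0\ \text{ in }H^1(F,\T_j)\quad\Longrightarrow\quad z\in(p,X^{j-h+1})S.
\end{equation}
Indeed, the reduction of $z$ is then $X^jy$ with $y\in H^1(G_\Sigma(F),\T/p)$, and $X^{h-1}y$ lies in $S/pS$.

Let $\lambda$ ramify in $F$. It is totally ramified, and $\T$ is unramified at $\lambda$. So every unramified class in $H^1(F_\lambda,\T)$ is the restriction of an unramified class over $K_\lambda$. Such a class is fixed by $G$, and its corestriction is $p$ times an unramified class. In particular $\Cor(S)\subset S^\pm(K)$.

\emph{Step 1.} For a ramified prime $\lambda\notin P_1$, let $h_\lambda$ be the index of its decomposition group in $\Gamma$. We claim that there is an integer $e\geq h$ with
\begin{equation}\label{e}
\Nm(S)\subset(p,X^e)S\qquad\text{and}\qquad e\geq h+2h_\lambda\ \text{ for all such }\lambda.
\end{equation}
In case (a) we have $\Nm(S)=0$ and all $h_\lambda$ are finite, so any large $e$ will do. In case (b) we have $h_\lambda\leq h$. For $z\in S$, the image of $\Cor z$ in $H^1(G_\Sigma(K),\T_{4h})$ is locally trivial at $P_1$, hence zero. Applying \eqref{AR} to $\Nm z$ shows that $e=3h$ will do.

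\emph{Step 2.} Suppose that $G$ acts nontrivially on $S$. An automorphism of finite order of a free $\Lambda$-module which is trivial modulo $X$ is trivial. So $G$ acts nontrivially on the free $\Zp$-module $S/X^eS$. By \eqref{e}, the idempotent $1-\Nm/p$ acts on this module. Its image $W$ is a nonzero $\Lambda[G]$-direct summand.

Then $W/XW$ is a nonzero free module over $\Zp[G]/(\Nm)$. This is a discrete valuation ring with uniformizer $g-1$, in which $p$ has valuation $p-1$. Choose $w\in S$ whose image lies in $W$ and is part of a basis of $W/XW$. Put $z=(g-1)^{p-2}w$; modulo $p$ this is essentially Kolyvagin's derivative of $w$. We have
\begin{equation}\label{z}
z\notin(p,X)S,\qquad(g-1)z\in(p,X^e)S.
\end{equation}
Moreover $z$ is locally trivial at every ramified prime, because $p\geq3$.

\emph{Step 3.} The image of $z$ in $H^1(F,\T_e)$ is $G$-invariant. Since $H^0(F,\T_e)=0$, it is the restriction of a class $c\in H^1(K,\T_e)$. This class is unramified at the primes outside $\Sigma$ which do not ramify in $F$.

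Let $\lambda\notin P_1$ ramify in $F$. Then $c_\lambda$ becomes trivial over $F_\lambda$, so it is inflated from a homomorphism $G\to H^0(K_\lambda,\T_e)$. We have
\[
\det(\mathrm{Fr}_\lambda-1\mid\T/p)=(\alpha\gamma_\lambda-1)(\beta\gamma_\lambda-1),
\]
where $\alpha,\beta\in\overline{\mathbb F}_p$ and $\gamma_\lambda$ generates $\Gamma^{h_\lambda}$. This determinant has $X$-adic order at most $2h_\lambda$. By \eqref{e} we get $H^0(K_\lambda,\T_e)\subset X^h\T_e$.

So the image of $c$ in $H^1(K,\T_h)$ is locally trivial at every ramified prime outside $P_1$. It is therefore unramified outside $\Sigma\cup P_1$ and trivial at $P_2$, and it vanishes by \eqref{P2}. Now \eqref{AR} gives $z\in(p,X)S$, which contradicts \eqref{z}.
\end{proof}

\begin{thm}\label{necessary}
Let $K_\infty/K$ be cyclotomic, and suppose that $\X^\pm(K)$ is $\Lambda$-torsion. Take $a=0$ and $P_1=\emptyset$, and choose $P=P_2$ satisfying \eqref{P2} by Lemma \ref{cheb}. If all primes of $P$ ramify in $F$, then $\X^\pm(F)_\fin=0$ if and only if $\X^\pm(F)$ is $\Lambda$-torsion.
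\end{thm}

\begin{proof}
One implication is Theorem \ref{main}. Conversely, suppose $\X^\pm(F)_\fin=0$. We have $S^\pm(K)=0$ by Lemma \ref{ranks} and Theorem \ref{criterion}. By Proposition \ref{cyclic} (a), $pS^\pm(F)=\Nm\, S^\pm(F)=0$, so $S^\pm(F)=0$. Since $p$ is unramified in $F$, each $L_v$ with $v\mid p$ has corank $[F_v:\Qp]$ by \cite[Theorem 1.8]{KO}. So $r^\pm=0$, and $\X^\pm(F)$ is torsion by Lemma \ref{ranks}.
\end{proof}

\subsection{The anticyclotomic extension}

Let $K$ be an imaginary quadratic field in which all primes dividing $N_Ep$ split. Let $K_\infty/K$ be its anticyclotomic $\Zp$-extension. It is ramified at both primes above $p$.

\begin{lemma}\label{rzero}
For $v\mid p$ and either sign, $L_v$ has corank one. Hence $r^\pm=0$ over $K$ and over $F$.
\end{lemma}

\begin{proof}
Since $E(\Qp)[p]=0$, the module $H^1(K_v,\T)$ is free of rank two. By Lemma \ref{ranks} it is enough to show that $N_v\neq0$.

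Let $\mathcal G$ be the Galois group of the compositum of the cyclotomic and the unramified $\Zp$-extensions of $\Qp$. For a sign $\epsilon$, consider the groups $E^\epsilon$ in the cyclotomic towers over the finite unramified $p$-extensions of $\Qp$. Let $\mathcal N^\epsilon\subset H^1(\Qp,T\otimes\Zp[[\mathcal G]])$ be their annihilator. By the dual of \cite[Proposition 3.8]{LL}, $\mathcal N^\epsilon$ surjects onto the corresponding annihilator in $H^1_\Iw(\Qp,T)$. The latter is a direct summand of rank one, by \cite[Theorem 1.8]{KO}. Also $H^1_\Iw(\Qp,T)/(p,X)=H^1(\Qp,E[p])$. So some $x^\epsilon\in\mathcal N^\epsilon$ has nonzero image in $H^1(\Qp,E[p])$. Its image $y^\epsilon$ in $H^1(K_v,\T)$ is then nonzero as well.

By definition, $x^\epsilon$ is orthogonal to the eigenspace of local points for every finite order character of $\mathcal G$ whose order on inertia is $p^m$ with $(-1)^m=\epsilon$. Let $p^c$ be the index in $\Gamma$ of the inertia group of $v$. A character of $\Gamma$ of order $p^m>p^c$ has order $p^{m-c}$ on inertia. The characters occurring in $E^\pm(K_{n,v})$ have order $p^m$ with $m=0$ or $(-1)^m=\pm$. So for $\epsilon=\pm(-1)^c$, the nonzero element $(\gamma^{p^c}-1)y^\epsilon$ lies in $N_v$.
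\end{proof}

\begin{thm}\label{counter}
For every $a\geq0$ there is a cyclic extension $F/K$ of degree $p$, split at all places of $\Sigma$, such that $X^a$ kills neither $\X^+(F)_\fin[p]$ nor $\X^-(F)_\fin[p]$. In particular both modules have order greater than $p^a$.
\end{thm}

\begin{proof}
Let $\tau$ be complex conjugation. By Lemma \ref{cheb}, choose $P_1$ with the injectivity property in Proposition \ref{cyclic} (b), and add to it the conjugates of its primes. By the same lemma with $n=\nu$, choose $P_2$ satisfying \eqref{P2}. We take all these primes outside $\Sigma$ and split in $K/\Q$. Put $\Sigma'=\Sigma\cup P_1\cup P_2\cup\tau P_2$.

We first construct $F$. A nontrivial class in the finite group $H^1(G_{\Sigma'}(K),\mu_p)$ remains nontrivial over $K(\mu_p)$. As in Lemma \ref{cheb}, there is a finite set $Q$ of primes outside $\Sigma'$, inert in $K_1/K$, such that no such class is locally trivial at all of $Q$. By Poitou--Tate duality, the map
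\[
H^1(G_{\Sigma'\cup Q}(K),\Z/p\Z)\longrightarrow\bigoplus_{v\in\Sigma'}H^1(K_v,\Z/p\Z)
\]
is surjective. The primes of $P_1\cup P_2$ have norm $1$ modulo $p$. So we can choose a character $\eta$ in the source which is locally trivial at $\Sigma$, and ramified at exactly one prime of each conjugate pair in $\Sigma'\setminus\Sigma$.

Let $F$ be the field cut out by $\eta-\eta^\tau$. It is dihedral over $\Q$, split at $\Sigma$, and ramified at $P_1\cup P_2$. Its ramified primes outside $P_1$ lie in $P_2\cup Q$ or are conjugate to such primes. As $K_{\nu+1}/\Q$ is Galois, none of them splits completely in $K_{\nu+1}$. Thus Proposition \ref{cyclic} (b) applies, for both signs.

Suppose that $X^a$ kills $\X^\pm(F)_\fin[p]$. Then $pS^\pm(F)=\Nm\,S^\pm(F)$ lies in the restriction of $S^\pm(K)$. Lemmas \ref{ranks} and \ref{rzero} give
\begin{equation}\label{ineq}
\rank_\Lambda\X^\pm(F)\leq\rank_\Lambda\X^\pm(K).
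\end{equation}

On the other hand, $E/K$ has root number $-1$. So $\Sel(K,E[p^\infty])$ has odd corank, by the $p$-parity theorem \cite[Theorem 1.4]{DD} for $E$ and its quadratic twist. The extension $F_n/K$ is an abelian $p$-extension, dihedral over $\Q$ and unramified at the bad primes, and $p$ splits in $K$. Under these conditions Mazur and Rubin \cite[Theorem B]{MR} prove that every character of $\Gal(F_n/K)$ occurs in $\Sel(F_n,E[p^\infty])^\vee\otimes\overline\Q_p$. Hence
\[
(g-1)(\sigma_n-1)\Sel(F_n,E[p^\infty])
\]
has $\Zp$-corank at least $\deg\Phi_n$, and it is killed by $\Phi_n$.

If $(-1)^n=\pm$, this group embeds in $(g-1)\Sel^\pm(F_\infty,E[p^\infty])$, by \eqref{new} and because $E(F)[p]=0$. So the latter group has positive $\Lambda$-corank. It is killed by $\Nm$, so its intersection with the subgroup $\Sel^\pm(K_\infty,E[p^\infty])$ is killed by $p$. Therefore $\rank_\Lambda\X^\pm(F)>\rank_\Lambda\X^\pm(K)$, which contradicts \eqref{ineq}.
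\end{proof}

\end{document}
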